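\documentclass[aps,pre,onecolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Forced MHD flows with constant flux and arbitrary spectral index at infinite Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy spectrum of forced incompressible MHD in a three-dimensional periodic box, at unit magnetic Prandtl number and with no mean field. The simulations of [G. Krstulovic et al., Phys. Rev. E {\bf 89}, 043017 (2014)] gave three spectral indices for three forcing functions, at Reynolds numbers below $10^4$. We prove that non-universality persists at infinite Reynolds number, and that every law $Ck^{-\alpha}$ with $C>0$ and $\alpha>1$ occurs, including the Iroshnikov-Kraichnan, Kolmogorov and weak turbulence laws. The law holds to any given accuracy, over any given number of decades, for the time-averaged spectrum of the flow started from rest. The forcing is smooth and is the same for all sufficiently small viscosities. For every law it can be taken arbitrarily close, with all its derivatives, to one and the same steady Fourier mode. In that limit all the flows have the same energy, the same non-zero dissipation and constant flux, and no helicities. They are exact solutions which are invariant along one axis; their stability is not addressed.
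\end{abstract}
\maketitle

\section{Introduction}

Conducting fluids are turbulent in the solar wind, in stars and in the interstellar medium, at Reynolds numbers that no computation can approach. Their description rests on the expectation that the inertial-range spectrum is fixed by a few global quantities, such as the energy flux, the large-scale magnetic field and the helicities. In magnetohydrodynamics (MHD) there is still no agreement on that spectrum. The classical candidates are the Kolmogorov law $k^{-5/3}$ (K41), the Iroshnikov-Kraichnan law $k^{-3/2}$ (IK) and the weak turbulence law $k^{-2}$ (WT); see \cite{schek} for a review.

It may also be that there is no single law. All three were obtained in \cite{lee} for decaying flows with Taylor-Green (TG) symmetries and nearly identical invariants. They were found again in \cite{KBP} in the forced case, over at most one decade of wavenumbers, and the limit of infinite Reynolds number was left there as an open question. Later computations have tended to favor universality. The $k^{-2}$ range of the decaying TG flow was traced to current sheets, and it moves toward K41 or IK when the symmetries are broken \cite{DA}. Recent forced runs on $1536^3$ points support K41 \cite{verma}. No simulation, however, can exclude that a measured index is an effect of the finite Reynolds number.

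Exact results are few. Non-conservative weak solutions of ideal MHD exist for a range of H\"older exponents that connects the IK and K41 values \cite{GS}, but these are regularity bounds for inviscid fields. A finite limit of the dissipation was obtained for the Navier-Stokes equations in \cite{BDL}, and for long-time averages in \cite{ches}, with forces that depend on the viscosity and converge only in norms of low regularity. Spectral laws have been proved for passive scalars, namely the Batchelor law \cite{BBP,LM} and, in white-in-time flows, a form of the Obukhov-Corrsin law \cite{rowan}. We know of no published proof of a spectral law for viscous MHD with a non-vanishing flux.

We show here that, at fixed energy, helicities and flux, both the index and the prefactor of the spectrum are arbitrary, even when the forcing is prescribed to any finite accuracy. Several ingredients of the proof are borrowed. One component of the flow is a passive scalar, as in \cite{BDL,ches}. It is stirred by random sinusoidal shears \cite{pierre} in stages that accumulate in time \cite{DEIJ}, and its decay is deduced from the separation of two noisy trajectories \cite{DE}. We combine these with the classical fact that an Els\"asser field does not advect itself \cite{elsasser}. A very weak smooth force can therefore maintain a rough Els\"asser field, which drives the other one to small scales. We arrange this transfer so that its limit can be computed exactly.

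The equations, the theorem and the forcing are given in \S\ref{s:eqs}. We analyze one burst of stirring in \S\ref{s:burst} and the statistically steady state in \S\ref{s:steady}. The different forcing functions are compared in \S\ref{s:compare}, which ends the proof, and \S\ref{s:conclu} discusses the scope of the result.

\section{The equations and the set-up}\label{s:eqs}

In terms of the Els\"asser fields ${\bf z}^\pm={\bf v}\pm{\bf b}$, the MHD equations with equal viscosity and magnetic diffusivity $\nu$ read
\be\label{mhd}
\partial_t{\bf z}^\pm+{\bf z}^\mp\cdot\nabla{\bf z}^\pm=-\nabla{\cal P}+\nu\nabla^2{\bf z}^\pm+{\bf F}^\pm,\qquad \nabla\cdot{\bf z}^\pm=0 .
\ee
As in \cite{KBP}, both the momentum and the induction equations are forced, ${\bf F}^\pm={\bf F}_V\pm{\bf F}_M$. All fields are $2\pi$-periodic with zero mean. We write $\langle\cdot\rangle$ for the average over the box and a bar for the infinite-time average. The energy, cross helicity and dissipation are
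\be
E_{\rm tot}=\tfrac14\langle|{\bf z}^+|^2+|{\bf z}^-|^2\rangle,\quad
H_C=\tfrac14\langle|{\bf z}^+|^2-|{\bf z}^-|^2\rangle,\quad
\epsilon=\tfrac{\nu}{2}\langle|\nabla{\bf z}^+|^2+|\nabla{\bf z}^-|^2\rangle .
\ee
The magnetic and kinetic helicities are $H_M$ and $H_V$. The spectra $E^\pm(k)$ are the sums of $\frac14|\hat{\bf z}^\pm({\bf q})|^2$ over $k-\frac12\le|{\bf q}|<k+\frac12$. The total spectrum is $E=E^++E^-=E_v+E_b$, with $E_v$ and $E_b$ its kinetic and magnetic parts. The flux $\Pi(k)$ is the rate at which the nonlinear terms remove energy from the shells $1,\dots,k$.

\subsection{The main result}

A positive sequence $\cE(k)$ is called {\it admissible} if it is summable and non-increasing, and if $k^\kappa\cE(k)$ is non-decreasing for some $\kappa$. Examples are $Ck^{-\alpha}$ with any $C>0$ and $\alpha>1$, and laws whose local index keeps oscillating between $3/2$ and $2$.

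\begin{theorem}
Let $0<A\le1$ and $E_*=(2+A^2)/4$. There are numbers $f>0$, $\epsilon_*>0$ and $0<\lambda<1$, depending only on $A$, with the following property. For every admissible $\cE$ and every large integer $n$, there is a smooth, deterministic, solenoidal forcing, independent of $\nu$, such that:

(i) ${\bf F}^-=f\cos x\,{\bf e}_z$, and ${\bf F}^+$ and each of its derivatives tend to zero as $n\to\infty$, uniformly in space and time.

(ii) For every $0<\nu\le\nu_n=e^{-2n^4}$, the solution of (\ref{mhd}) started from ${\bf v}={\bf b}=0$ is global and smooth, with $E_v(k)=E_b(k)$ and $H_M=H_V=0$ at all times.

(iii) The following time averages exist and, as $n\to\infty$, uniformly in $0<\nu\le\nu_n$,
\be
\overline{E_{\rm tot}}\to E_*,\qquad \overline{H_C}\to0,\qquad \overline{\epsilon}\to\epsilon_*,\qquad
\overline{\Pi(k)}=\epsilon_*+o(1)+O(\nu k^2).
\ee

(iv) In the same limit, $\overline{E^\pm(k)}\to E^\pm_\infty(k)$ for each $k$, where
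\be\label{law}
\lim_{k\to\infty}\frac{E^+_\infty(k)}{\cE(k)}=\lambda,\qquad
\lim_{k\to\infty}\frac{E^-_\infty(k)}{\cE(k)}=1-\lambda .
\ee
Moreover $\sum_k[E^+_\infty(k)+E^-_\infty(k)]\ge E_*-C_0A^2$, with $C_0$ an absolute constant.
\end{theorem}

In particular, for each accuracy $\delta>0$ there is a $k_0$ such that, for any $k_1>k_0$, one fixed forcing gives
\be
\big|\,\overline{E(k)}/\cE(k)-1\big|\le\delta\quad (k_0\le k\le k_1),\qquad |\overline\epsilon-\epsilon_*|\le\delta,
\ee
at all sufficiently small $\nu$. The integral scale and the rms velocity stay of order one, so that the Reynolds number is of order $1/\nu$. If instead $n$ grows as $\nu\to0$, the forcing tends to the steady mode ${\bf F}_V=-{\bf F}_M=\frac12f\cos x\,{\bf e}_z$ whatever $\cE$ is, and the range of the law $\cE$ becomes infinite.

\subsection{The reduced equations}

We take ${\bf F}^+=(\partial_tU_0(y,t),\partial_tW_0(x,t),0)$ and look for
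\be\label{ansatz}
{\bf z}^+=(U(y,t),W(x,t),0),\qquad {\bf z}^-=\theta(x,y,t)\,{\bf e}_z,\qquad\theta=f\,{\rm Re}\,\Theta .
\ee
Then ${\bf z}^-\cdot\nabla{\bf z}^+=0$, and (\ref{mhd}) holds with ${\cal P}=0$ provided
\be\label{heat}
\partial_tU=\nu\partial_y^2U+\partial_tU_0,\qquad\partial_tW=\nu\partial_x^2W+\partial_tW_0,
\ee
\be\label{scalar}
\partial_t\Theta+U\partial_x\Theta+W\partial_y\Theta=\nu\nabla^2\Theta+e^{ix}.
\ee
These linear equations, solved in turn, give a global smooth solution. By weak-strong uniqueness it is the solution of (\ref{mhd}) with its initial data.

Since ${\bf z}^+$ is horizontal and ${\bf z}^-$ is vertical, $|\hat{\bf v}|=|\hat{\bf b}|$ in each mode. We shall take $W_0$ to be $\pi$-periodic, so that ${\bf z}^+$ contains only even wavenumbers in $x$ and ${\bf z}^-$ only odd ones. Every mode of ${\bf v}$ and ${\bf b}$ is then linearly polarized, and $H_M=H_V=0$. This proves (ii).

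\subsection{The forcing}

We first construct a random forcing, defined for all real $t$; one realization is selected in \S\ref{ss:time}. All the random variables introduced in this subsection are independent. The parameters are listed in Table \ref{PAR}, and $N=N_n$. Constants $C,c>0$ do not depend on $n$, $j$ or $\nu$, and $o(1)$ refers to $n\to\infty$ uniformly in $\nu\le\nu_n$.

\begin{table}[h]
\begin{tabular}{|c|c|c||c|c|c|}\hline
wavenumber $N_j$ & amplitude $a_j$ & frequency $\omega_j$ & kick size $\Gamma_j$ & kick length $d_j$ & pause $\tau_j$\\ \hline
$2^{j^3}$ & $A\,2^{n^2-j^2}$ & $2\pi e^{-j^4}$ & $4^{j^2}/N_j$ & $2^{-j^{5/2}}$ & $2^{-j}$\\ \hline
\end{tabular}
\caption{Parameters of the forcing at level $j\ge n$.}\label{PAR}
\end{table}

The law $\cE$ enters as follows. Choose $\rho_0=0$ and $\rho_k=\rho_{-k}>0$ for $k\ne0$, with
\be\label{rho}
\sum_k\rho_k=1,\qquad\rho_k=2\lambda\,\cE(k)\quad\text{for all large }k .
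\ee
The numbers $f$ and $\lambda$ are fixed in \S\ref{s:compare} and do not depend on $\rho$. Let $G(y)$ be the centered Gaussian field with covariance $\sum\rho_ke^{ik(y-y')}$. Let $G_m$, $m\in\mathbb Z$, be copies of its projection on $|k|\le N_{n-1}$, each replaced by zero if its maximum modulus exceeds $n^2$. This replacement has probability at most $16N_{n-1}e^{-n^4/8}=o(1)$, since by Bernstein's inequality the maximum is at most twice that over $8N_{n-1}$ equidistant points.

Let $\chi_0$ be smooth and supported in $[-1,1]$, with $\sum_m\chi_0(s-m)^2=1$, and set $\chi(s)=[\chi_0(s+1)-\chi_0(s-1)]/\sqrt2$. Then $\sum_m\chi(s-m)^2=1$ as well. Let $\sigma(t)$ be a smooth clock, with $\sigma(t+1)=\sigma(t)+1$, which is constant on $[\frac14,1]$. With $T=\lceil e^{n^4}\rceil$ and uniform phases $\varphi_j$, we define
\be\label{U0}
U_0=V_0+\sum_{j\ge n}a_j\sin\big(N_jy+\omega_j\sigma(t)+\varphi_j\big),\qquad
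V_0=\sum_m\chi\big(\sigma(t)/T-m\big)\,G_m(y).
\ee
Each term of $V_0$ has zero time integral, so that $V_0$ has a time primitive bounded by $Cn^2T$.

The field $W_0$ is made of kicks, separated by pauses in which it vanishes. Fix a smooth $\psi\ge0$ of integral one supported in $(0,1)$. A {\it kick} of level $j$ is an interval $[t_0,t_0+d_j]$ on which
\be
W_0=d_j^{-1}\psi\big((t-t_0)/d_j\big)\,\Gamma_j\,g(x),\qquad g(x)={\bm\zeta}\cdot(\cos2x,\sin2x),
\ee
where the mark $\bm\zeta$ is uniform in the unit disc. Each interval $[m,m+1]$ contains one {\it burst} of kicks, which ends at the time $m+s_m$, with $s_m$ uniform in $[\frac12,\frac34]$. Read {\it backward} in time from that instant, a burst consists of:
\begin{enumerate}
\item $j^3$ cycles of level $j$, for $j=\dots,n+2,n+1,n$ in this order, a {\it cycle} being a kick followed by a pause of length $\tau_j$;
\item one extra kick of level $n$, followed by a pause whose length is uniform in $[0,\tau_n]$;
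\item a closing kick of length $d_n$, in which $\Gamma_ng$ is replaced by $H(x)$, the opposite of the sum of the profiles $\Gamma_jg$ of all the other kicks of the burst.
\end{enumerate}
A burst lasts at most $Cn^32^{-n}$, and $|H|+|H'|+|H''|\le Cn^3\Gamma_n$. Because of the closing kick, $W_0$ has a time primitive bounded by one. The law of a burst is invariant under translations in $x$.

For every $p$, the quantities $\sum_j\omega_jN_j^p$, $\sum_jj^3\Gamma_jd_j^{-p}$ and $n^2N_{n-1}^p/T$ are finite and tend to zero as $n\to\infty$. Hence ${\bf F}^+$ is smooth, also where the cycles accumulate, and (i) holds.

\subsection{The response of ${\bf z}^+$}

Until \S\ref{ss:time} we use the solution of (\ref{heat}) and (\ref{scalar}) that is bounded for all real $t$. For a Fourier mode $u$ of (\ref{heat}), with $\gamma=\nu k^2$ and with $u_0$ the same mode of $U_0$ or $W_0$,
\be\label{resp}
u(t)=\int_0^\infty e^{-\gamma r}\dot u_0(t-r)\,dr=u_0(t)-\gamma\int_0^\infty e^{-\gamma r}u_0(t-r)\,dr .
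\ee
Thus $|u|\le\min(2\sup|u_0|,\sup|\dot u_0|/\gamma)$. A further integration by parts gives $|u-u_0|\le2\gamma\sup|I|$ for any primitive $I$ of $u_0$. For the $j$-th sinusoid in (\ref{U0}), summing a geometric series gives a primitive bounded by $Ca_j/\omega_j$.

Let $J$ be the largest $j$ such that $\nu N_j^2\le4^{-j}\omega_j$. Then $J\ge n$ and
\be\label{nuJ}
e^{-2J^4}\le\nu\le e^{-J^4},
\ee
so that any fixed positive power of $\nu$ times any fixed power of $N_{J+1}$ is $o(1)$. The above bounds have three consequences.
\begin{itemize}
\item[(a)] $U$ is the sum of a trigonometric polynomial $V$ of degree at most $N_{n-1}$ and of sinusoids of wavenumbers $N_j$. We have $|V-V_0|\le C\nu N_{n-1}^3n^2T=o(1)$. The $j$-th sinusoid has amplitude at most $2a_j$, and for $j\le J$ it differs from that in (\ref{U0}) by at most $C4^{-j}a_j$.
\item[(b)] $|U|\le Cn^2$, $|\partial_yU|\le CN_{J+1}$ and $|\partial_y^2U|\le CN_{J+1}^2$. Indeed, for $j\ge J+2$ the amplitude is at most $C\omega_j/(\nu N_j^2)\le C4^{J}(\omega_j/\omega_{J+1})(N_{J+1}/N_j)^2$.
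\item[(c)] $|W-W_0|\le C\nu$.
\end{itemize}
In particular, the dissipation of ${\bf z}^+$ is $O(\nu N_{J+1}^2)=o(1)$.

Let $S(t,t')$ be the propagator of (\ref{scalar}) without its source. Let $\tilde S$ be that of a simplified flow, in which $W$ is replaced by $W_0$, and $U$ is frozen on each interval $[m+\frac14,m+1]$ at its value at time $m+\frac14$. On these intervals $\partial_tU=\nu\partial_y^2U$, so the two velocities differ by at most $\Delta=C\nu N_{J+1}^2$. Both propagators are averages over backward trajectories driven by a Brownian noise of variance $2\nu$ per unit time. Over a time at most one, the Girsanov density of the first law of trajectories with respect to the second has variance at most $e^{\Delta^2/2\nu}-1$. The Cauchy-Schwarz inequality then gives, for any function $\vartheta$ and at every point,
\be\label{girs}
|S\vartheta-\tilde S\vartheta|^2\le C\nu N_{J+1}^4\,\tilde S|\vartheta|^2=o(1)\,\tilde S|\vartheta|^2 .
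\ee

\section{Results for a single burst}\label{s:burst}

In this section the frozen profile $U(y)$ is given and time runs backward. We follow two trajectories ${\bf Z}=(x,y)$ and ${\bf Z}'=(x',y')$ of the simplified flow,
\be
dx=-U(y)\,ds+d\beta_x,\qquad dy=-W_0\,ds+d\beta_y,
\ee
issued from one arbitrary point. Their noises are identical, except during the pause of the first cycle of level $J$, when they are independent. Conditioning on the common noise and using Jensen's inequality, we get
\be\label{jensen}
|\tilde S\vartheta|^2\le\EE_{\rm noise}\,\vartheta({\bf Z})\,\vartheta({\bf Z}')^* .
\ee

Outside an event of probability $O(\nu^{1/2})$, all Brownian displacements during the burst are smaller than $\nu^{1/4}$, and we fix such paths. During the burst each particle then moves by at most $Cn^52^{-n}$ in $x$ and $Cn^3\Gamma_n$ in $y$. By Bernstein's inequality, $V$ changes along its path by $O(n^5N_{n-1}\Gamma_n)=O(4^{-n})$.

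We write $X=x-x'$ and $Y=y-y'$, and we call the pair {\it separated at level $j$} if $N_j\Gamma_j|X|\ge1$.

\subsection{The cycles}

\begin{lemma}\label{l:cycle}
Consider a cycle of level $j\le J$ with common noise. Assume that, at its start, one of the following holds:

(1) the pair is separated at level $j$, in which case we set $h=1$;

(2) $j=J$, the pair is not separated, and $h=N_j\max(|Y|,\Gamma_j|X|)$ lies in $(0,1]$.

\noindent Then, with probability at least $1-C2^{-j/2}$ over the mark, $|X_{\rm new}|\ge8^{-j}a_jh$ at the end of the cycle. In case (2), one also has $N_j|Y_{\rm new}|\le4h$.
\end{lemma}

\pf We denote by $\delta_j$ any quantity bounded in modulus by $2^{Cj^2}d_j$. It is negligible compared with $8^{-j}a_j$, and it remains of this type when multiplied by $N_j\Gamma_j$ or $N_{j+1}/N_j$. By (\ref{nuJ}), $N_j\nu^{1/4}$ is of this type.

{\it The kick.} Set $y_*=y-\Gamma_jg(x)$, $y_*'=y'-\Gamma_jg(x')$ and $Y_*=y_*-y_*'$, using the positions at the start. During the kick $x$ and $x'$ move by $O(n^2d_j)$. Hence $X$ changes by $\delta_j$, and the new ordinates $y_1,y_1'$ differ from $y_*,y_*'$ by $\delta_j/N_j$.

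In case (2) we need errors proportional to $h$. By (b) and $|g'|\le2$, the suprema over the kick satisfy
\[
\sup|Y|\le|Y|+2\Gamma_j\sup|X|,\qquad\sup|X|\le|X|+CN_{j+1}d_j\sup|Y| .
\]
Since $N_{j+1}\Gamma_jd_j=\delta_j$, we obtain $\sup|Y|\le4h/N_j$, and $X$ changes by $\delta_jh$. The derivatives of $g(x'+X)-g(x')$ are at most $4|X|$ in $x'$ and $2$ in $X$, so that $y_1-y_1'=Y_*+\delta_jh/N_j$. As $Y$ is constant during the pause, the last assertion of the lemma follows.

{\it The pause.} It changes $X$ by $-\tau_j[U_\beta(y_1)-U_\beta(y_1')]$, where $U_\beta$ is the average of $U(\cdot+\beta_y)$ over the pause. The profile $U_\beta$ obeys the upper bounds on amplitudes and derivatives in (a) and (b), and its $j$-th amplitude is at least $a_j/2$.

We replace the bracket by $D=U_\beta(y_*)-U_\beta(y_*')$. In case (1) the error is $\delta_j+O(16^{-j}a_j)$, because the modes up to $N_{j+1}$ have Lipschitz constant $CN_{j+1}$ and the others have total amplitude $Ca_{j+2}$. In case (2) the error is $\delta_jh$, by the two derivative bounds in (b). In both cases $X_{\rm new}=X-\tau_jD+o(8^{-j}a_jh)$. It is therefore enough to show that, with the stated probability,
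\be\label{goal}
|D-X/\tau_j|\ge2\cdot4^{-j}a_jh .
\ee

{\it The random mark.} Let $(\zeta_1,\zeta_2)$ be the components of $\bm\zeta$ in axes rotated by the angle $x+x'$. Then
\be\label{marks}
y_c\equiv\tfrac12(y_*+y_*')=\tfrac12(y+y')-\Gamma_j\zeta_1\cos X,\qquad Y_*=Y-2\Gamma_j\zeta_2\sin X .
\ee
We first claim that, outside an event of probability $C2^{-j}$,
\be\label{sine}
|\sin(N_jY_*/2)|\ge2^{-j}h .
\ee
If $N_j\Gamma_j|X|\ge h/4$, this holds because $N_jY_*/2$ has, modulo $\pi$, a density bounded by $C/h$. Otherwise we are in case (2) with $N_j|Y|=h$, and then $h/2\le N_j|Y_*|\le3/2$.

Now fix $\zeta_2$ such that (\ref{sine}) holds, and view $D$ as a function of $y_c$. It has three parts:
\begin{itemize}
\item The mode $N_j$ gives a sinusoid of wavenumber $N_j$ and amplitude at least $2^{-j}a_jh$.
\item The finer modes give a function of period $2\pi/N_{j+1}$.
\item The coarser modes give a function whose derivative is at most $Cn^2N_{j-1}\min(1,N_{j-1}|Y_*|)\le Cn^2N_{j-1}h$, by Bernstein's inequality. Over a wavelength $2\pi/N_j$ it varies by $o(4^{-j}a_jh)$.
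\end{itemize}
Within one wavelength, take any grid of spacing $2\pi/N_{j+1}$. The second part is constant on this grid. At the grid points where (\ref{goal}) fails, the sinusoid, divided by its amplitude, thus lies in one interval of length $C2^{-j}$. This occurs for a fraction at most $C2^{-j/2}$ of the points. Averaging over the position of the grid, (\ref{goal}) fails on at most this fraction of each wavelength. As $\zeta_1$ ranges over $[-1,1]$, $y_c$ covers many wavelengths, and the lemma follows. \eop

\subsection{The whole burst}

\begin{lemma}\label{l:burst}
Let $y_f,y_f'$ be the ordinates once the pair has gone through the burst. Uniformly in $U$ and in the starting point,
\be\label{equi}
\EE\,e^{ilN(y_f\pm y_f')}=o(1)\qquad\text{for each integer }l\ne0 .
\ee
Moreover, $A/10\le|U(y_f)-U(y_f')|\le3A$ with probability at least $1/2$.
\end{lemma}

\pf After the first cycle of level $J$, $Y$ is Gaussian with variance $4\nu\tau_J$. With probability $1-o(1)$ we then have $\nu\le|Y|\le2\nu^{1/4}$ and $|X|\le CN_{J+1}\nu^{1/4}$. This is case (2), with $h\ge\nu$.

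The failure probabilities in Lemma \ref{l:cycle} add up to $C\sum_{j\ge n}j^32^{-j/2}=o(1)$, so we may assume that no failure occurs. A cycle of level $J$ gives $N_J\Gamma_J|X_{\rm new}|\ge2^{J^2/2}h$. If the pair is still not separated, then $4h<1$, and case (2) holds again with $h$ multiplied by at least $2^{J^2/2}$. By (\ref{nuJ}), the pair is separated after at most $6J^2$ of the $J^3$ cycles. From then on, each cycle of level $j$ leaves $|X|\ge8^{-j}a_j\ge4^{-(j-1)^2}$, so that the pair is separated at levels $j$ and $j-1$. It thus reaches the extra kick separated at level $n$.

Let $x,x'$ be the abscissas before the extra kick, and let $u,u'$ be the values of $U$ at the two particles after it. By (\ref{marks}), $(Ny_*,Ny_*')$ has a bounded density modulo $2\pi$. By (a), $u={\rm const}+A\sin(Ny_*+\varphi)+O(4^{-n})$ for a fixed phase $\varphi$, and likewise for $u'$. Also, $H'(x)/\Gamma_n$ is a constant plus twice a component of the mark of this kick. Hence, outside an event of probability $Cn^{-1/2}$,
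\be\label{nondeg}
|u\pm u'|\ge1/n,\qquad|H'(x)|\ge\Gamma_n/n .
\ee

Let $\ell$ be the length of the random pause. During the closing kick the abscissas are $x-\ell u$ and $x'-\ell u'$, up to $O(n^2d_n)$. Therefore
\[
N(y_f\pm y_f')={\rm const}-\Psi(\ell)+\delta_n,\qquad\Psi(\ell)=N\big[H(x-\ell u)\pm H(x'-\ell u')\big],
\]
with a constant independent of $\ell$. The bound on $H''$ gives
\[
\Psi'(\ell)=-NH'(x)(u\pm u')+O(n^{10}2^{-n}N\Gamma_n).
\]
By (\ref{nondeg}) this is $\xi\,(1+o(1))$, with $\xi$ independent of $\ell$ and $|\xi|\ge4^{n^2}/n^2$. The mean of $e^{-il\Psi}$ over $[0,\tau_n]$ thus differs by $o(1)$ from that of $e^{-il\Psi}\Psi'/\xi$, which is $O(1/|\xi|\tau_n)=o(1)$. This proves (\ref{equi}).

Finally,
\[
U(y_f)-U(y_f')=2A\sin\frac{N(y_f-y_f')}2\,\cos\Big(\frac{N(y_f+y_f')}2+\varphi\Big)+o(1).
\]
By (\ref{equi}), the probability that a given one of these two trigonometric factors is below $1/4$ in modulus tends to $\frac2\pi\arcsin\frac14<\frac15$. The last assertion follows. \eop

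\section{The statistically steady state}\label{s:steady}

\subsection{Decay uniform in the Reynolds number}

The bounded solution of (\ref{scalar}) is $\Theta(t)=\int_0^\infty S(t,t-r)e^{ix}\,dr$. We first show that this integral converges uniformly in $\nu$.

\begin{lemma}\label{l:decay}
For all $t$ and $r\ge0$, $\ \EE\langle|S(t,t-r)e^{ix}|^2\rangle\le Ce^{-cr}$.
\end{lemma}

\pf We condition on $U$ and use the norm $\|\vartheta\|^2=\sup_{x,y}\EE|\vartheta(x,y)|^2$. For an integer $m\ge t-r$, the field $\vartheta=S(m,t-r)e^{ix}$ is independent of the burst in $[m,m+1]$. It has only odd wavenumbers in $x$, and its covariance is invariant under translations in $x$. We claim that, for any such field,
\be\label{contr}
\|\tilde S(m+1,m)\vartheta\|^2\le(1-c)\|\vartheta\|^2 .
\ee
By (\ref{girs}) and independence, the same then holds for $S$ with a smaller $c$. The lemma follows by iteration, using the maximum principle on the first incomplete interval and the decay of $\langle|\vartheta|^2\rangle$ on the last.

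To prove (\ref{contr}), take $m=0$ and $\|\vartheta\|=1$. On $[0,\frac14]$ the simplified flow is a shear, which preserves the stated properties and does not increase the norm. The covariance at time $\frac14$ is therefore
\[
{\cal C}(X,y,y')=\sum_{k\ \rm odd}{\cal C}_k(y,y')\,e^{ikX},\qquad\sum_k|{\cal C}_k(y,y')|\le1,
\]
the bound being the Cauchy-Schwarz inequality. By (\ref{jensen}), it suffices to show that $|\EE\,{\cal C}|\le1-c$ for a pair followed backward from any point at time $1$ to time $\frac14$.

The pair goes through a first wait of length $1-s_0$, the burst, and a second wait of length $w$. Both lengths lie in $[\frac18,\frac12]$. The law of the displacement in $y$ during either wait is thus at least one half of the centered Gaussian law of variance $\nu/4$. On an event of probability $1/4$, independent of $s_0$ and of the burst, the two displacements $b_1,b_2$ may hence be drawn from that law, independently of everything else.

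On this event, the values $X_f,y_f,y_f'$ at the exit from the burst and the duration of the burst are jointly independent of $s_0$. Indeed, $U$ is frozen, and the abscissa at which the pair enters the burst is irrelevant by translation invariance. Given these values, $w$ is uniform in an interval of length $1/4$.

At the fraction $p$ of the second wait, the noise in $y$ is $\beta=pb_2+\sqrt{2\nu w}\,B(p)$, where $B$ is an independent standard Brownian bridge. Fix $b_2$ and $B$ too. The final ordinates $y_f+b_2$ and $y_f'+b_2$ do not depend on $w$, whereas
\[
X(w)=X_f-w\int_0^1\big[U(y_f+\beta)-U(y_f'+\beta)\big]\,dp .
\]
With probability $1-o(1)$ we have $|b_2|+\sqrt\nu\sup|B|\le\nu^{1/4}$, and then $dX/dw=U(y_f')-U(y_f)+o(1)$ by (b). By Lemma \ref{l:burst}, with an overall probability at least $1/9$, we have $A/20\le|dX/dw|\le4A$ for all $w$.

In that case the conditional law of $X$ is at least $1/80$ times the uniform law on an interval of length $A/80$. The mean of $\cal C$ over such an interval is at most $\sup_{k\ge1}|\sin(kA/160)|/(kA/160)<1$ in modulus. Since $|{\cal C}|\le1$ everywhere, (\ref{contr}) follows. \eop

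\subsection{The limiting dynamics}

Let $t_1<\dots<t_p$ be the times $m+s_m$ that lie in $(t-r,t)$, and let $t_0=t-r$. With ${\rm J}_0$ the Bessel function, we define
\be\label{K}
K(t,r,\varphi)=e^{-iA(t-t_p)\sin\varphi}\prod_{q=1}^p{\rm J}_0\big(A(t_q-t_{q-1})\big),\qquad
\Phi(t,u,\varphi)=\int_0^\infty e^{-iru}K(t,r,\varphi)\,dr .
\ee
Consecutive burst times differ by an amount in $[\frac34,\frac54]$, so that $|K|\le Ce^{-cr}$. Thus $\Phi$ and its derivatives in $u$ are bounded. Note that $\Phi$ depends neither on $n$, nor on $\nu$, nor on $\cE$.

\begin{lemma}\label{l:limit}
Let $\phi_t=\omega_n\sigma(t)+\varphi_n$. Uniformly in $t$,
\be\label{limit}
\EE\Big\langle\big|\Theta-e^{ix}\,\Phi\big(t,V_0(y,t),Ny+\phi_t\big)\big|^2\Big\rangle=o(1).
\ee
\end{lemma}

\pf By Lemma \ref{l:decay} and dominated convergence, it is enough to show that, for fixed $r$,
\[
S(t,t-r)e^{ix}=e^{ix-irV_0}K(t,r,Ny+\phi_t)+o(1)
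\]
in mean square. By (\ref{girs}) we may use $\tilde S$. We may also discard the event, of probability $o(1)$, that $t$ or $t-r$ falls within a burst. Throughout $[t-r,t]$ we have, by (a), $U=V_0(y,t)+A\sin(Ny+\phi_t)+o(1)$.

Consider a field $e^{ix-isV_0}F(Ny+\phi_t)$, where $s\le r$ and $F$ is smooth and depends only on the burst times. During a wait of length $\ell$ the Brownian displacements are negligible at the scale $1/N$. The wait thus multiplies the field by $e^{-i\ell V_0-i\ell A\sin(Ny+\phi_t)}$, up to $o(1)$.

During a burst, the factor $e^{ix-isV_0}$ changes by $o(1)$ along the trajectories. By (\ref{jensen}) and (\ref{equi}), the burst sends each harmonic $e^{ilNy}$ with $l\ne0$ to a field that is $o(1)$ in mean square. It therefore replaces $F$ by its mean, which produces one Bessel factor in (\ref{K}). The number of these steps is bounded, and the errors do not grow since $\tilde S$ is a contraction in $L^2$. \eop

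\section{Comparative results for the different forcing functions}\label{s:compare}

From now on, $\EE$ includes an average over $t\in[0,T]$. When it is applied to a function of $(t,u,\varphi)$, it also includes averages over a standard Gaussian $u$ and a uniform $\varphi$. Square brackets denote the average over $\varphi$ alone.

\subsection{The global quantities}

Set $Q=\EE|\Phi|^2$ and $R={\rm Re}\,\EE\,\Phi$. These numbers depend only on $A$.

Between bursts $\partial_t\Phi=-i(u+A\sin\varphi)\Phi+1$, and at a burst $\Phi$ is replaced by $[\Phi]$. At a time $\ell\le5/4$ after a burst, therefore,
\be\label{between}
\Phi=e^{-i\ell(u+A\sin\varphi)}\Phi_0+\int_0^\ell e^{-ir(u+A\sin\varphi)}\,dr,
\ee
with $\Phi_0$ independent of $\varphi$. The balance of $[|\Phi|^2]$ over a unit time shows that $2R$ is the mean variance of $\Phi$ in $\varphi$ just before a burst. As a function of $A\sin\varphi$, (\ref{between}) is the Fourier transform of a compactly supported measure that is not concentrated at the origin. It is thus entire and non-constant. Hence $R>0$, and $Q>0$ as well. We choose
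\be
f^2=(2+A^2)/Q,\qquad\epsilon_*=f^2R/4 .
\ee

At a given time, and outside an event of probability $o(1)$, $V_0$ coincides with a copy of the truncated field $G$. Its one-point law thus tends to the standard Gaussian law, {\it whatever the law $\cE$}. The phase $\phi_t$ is uniform and independent of $V_0$ and of the bursts. By (a), (c) and Lemma \ref{l:limit},
\be
\EE\langle|{\bf z}^+|^2\rangle\to1+\frac{A^2}2,\qquad
\EE\langle\theta^2\rangle\to\frac{f^2Q}2=1+\frac{A^2}2,\qquad
\frac f2\,\EE\langle\theta\cos x\rangle\to\epsilon_* .
\ee
The first two limits give $\EE E_{\rm tot}\to E_*$ and $\EE H_C\to0$. The third is the power injected in ${\bf z}^-$, which equals the mean dissipation of ${\bf z}^-$. Since that of ${\bf z}^+$ is $o(1)$, we have $\EE\,\epsilon\to\epsilon_*$.

There is no nonlinear term in the equation for ${\bf z}^+$, and ${\bf z}^-$ is forced in the first shell only. The mean flux is therefore this injected power, less the dissipation of ${\bf z}^-$ in the shells $1,\dots,k$, which is $O(\nu k^2)$. This proves (iii) for ensemble averages.

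\subsection{The spectra}

By (a) and (c), $E^+_\infty(k)=\rho_k/2$, which by (\ref{rho}) is the first half of (\ref{law}).

For ${\bf z}^-$, an integration by parts shows that $\Phi-[\Phi]$, evaluated as in (\ref{limit}), contributes $O((|q|+n^2N_{n-1})/N)=o(1)$ to a fixed Fourier mode $q$ in $y$. The limiting spectrum is thus that of $f\,{\rm Re}\,\{e^{ix}[\Phi](t,G(y))\}$. For two standard Gaussian variables $u,u'$ with correlation $\varrho$,
\[
\EE\,e^{-iru+ir'u'}=e^{-(r^2+r'^2)/2}\sum_{p\ge0}\frac{(rr'\varrho)^p}{p!}.
\]
Hence the covariance of $[\Phi](t,G(y))$ is $\sum_p\mu_p\varrho^p$, where $\varrho$ is now the covariance of $G$ and
\be
\mu_p=\frac1{p!}\,\EE\,\Big|\int_0^\infty r^pe^{-r^2/2}\,[K](t,r)\,dr\Big|^2 .
\ee
For $k\ge2$, the wavevector $(\pm1,q,0)$ lies in the shell $k$ exactly when $|q|=k$. With $\rho^{*p}$ the $p$-fold convolution of $\rho$, we obtain the exact formula
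\be\label{exact}
E^-_\infty(k)=\frac{f^2}4\sum_{p\ge1}\mu_p\,\rho^{*p}_k,\qquad k\ge2 .
\ee
All the moments of the sequence $\mu_p$ are finite. Indeed, by Minkowski's inequality and the moments of the Poisson law of mean $r^2$, for any $s\ge0$,
\[
\Big(\sum_pp^s\mu_p\Big)^{1/2}\le C_s\int_0^\infty e^{-cr}(1+r)^s\,dr .
\]

It remains to let $k\to\infty$ in (\ref{exact}), for which we use the standard single-large-jump argument. Admissibility gives $\rho_{k+1}/\rho_k\to1$, and $\rho_q\le Cp^\kappa\rho_k$ whenever $|q|\ge k/p$. Now $\rho^{*p}_k$ is the probability that $p$ independent integers of law $\rho$ have sum $k$. We split this event according to the first index at which the modulus is largest; that modulus is at least $k/p$.

Each of the $p$ resulting probabilities is the expectation of $\rho_{k-\Sigma}$ times an indicator, where $\Sigma$ is the sum of the other $p-1$ integers. After division by $\rho_k$, this integrand is at most $Cp^\kappa$ and tends to one as $k\to\infty$. Therefore $\rho^{*p}_k/\rho_k$ is at most $Cp^{\kappa+1}$ and tends to $p$. By dominated convergence,
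\be
\frac{E^-_\infty(k)}{\rho_k}\to\frac{f^2P}4,\qquad P=\sum_pp\,\mu_p .
\ee
If $P$ were zero, $[\Phi]$ would be independent of $u$. Since it tends to zero as $u\to\infty$, it would vanish, contrary to $R>0$. Thus $P>0$, and the choice $\lambda=(1+f^2P/2)^{-1}$, which depends only on $A$, gives the second half of (\ref{law}).

The energy left out of the limiting spectra is
\[
E_*-\sum_k\big(E^+_\infty(k)+E^-_\infty(k)\big)=\frac{A^2}8+\frac{f^2}8\,\EE\big|\Phi-[\Phi]\big|^2 .
\]
By (\ref{between}), $|\Phi-[\Phi]|\le CA(|\Phi|+1)$ with an absolute constant. Also, there is no burst time in $(0,\frac12)$, so that $|\Phi(t)|+|\Phi(t+\frac14)|\ge\frac15$ for $0<t<\frac14$ and $|u|\le1$. Hence $Q$ is bounded below independently of $A$, and the energy left out is at most $C_0A^2$. This proves (iv) for ensemble averages.

\subsection{Time averages}\label{ss:time}

A translation in time by $T$ acts on the random data as the product of a Bernoulli shift and of the rotation $\varphi_j\to\varphi_j+T\omega_j$. The rotation is ergodic because $e$ is transcendental, and the product is therefore ergodic. At fixed $\nu$, the energies, the spectra, the injected power and the dissipation of ${\bf z}^+$ are bounded functions of the data. By Birkhoff's theorem, for almost every realization, their time averages equal their ensemble averages for all $k$ and all rational $\nu\le\nu_n$. We fix one such realization as the forcing of the theorem.

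Let $\Theta_1$ and $\Theta_2$ solve (\ref{scalar}) with viscosities $\nu_1,\nu_2$, and with velocities that differ by at most $\Delta$ at large times. The energy balances for $\Theta_2$ and for $\Theta_1-\Theta_2$, with Poincar\'e's inequality, give
\be
\limsup_{t\to\infty}\frac1t\int_0^t\langle|\Theta_1-\Theta_2|^2\rangle\,dt'\le\frac{(\Delta+|\nu_1-\nu_2|)^2}{(\nu_1\nu_2)^2}.
\ee
By (\ref{resp}), $U$, $W$ and their gradients are continuous in $\nu>0$, uniformly in space, time and the realization. The equality of time and ensemble averages thus extends to every $\nu\le\nu_n$.

The same estimate applies to the solution started from rest, for which ${\bf z}^+$ approaches the bounded solution exponentially fast. That solution therefore has the same time averages. Its mean dissipation and flux follow from the energy balance as above, and the theorem is proved. \eop

\section{Conclusions}\label{s:conclu}

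We have shown that the non-universality of forced MHD spectra, observed in \cite{KBP} for three flows at moderate Reynolds numbers, can hold at all large Reynolds numbers. The IK, K41 and WT indices are three points of a continuum, and even at a given index the prefactor is arbitrary. The energy, the helicities, the ratio of magnetic to kinetic energy, the flux and the limiting forcing are the same for all these flows. No argument based only on the MHD equations and on these data can therefore determine the spectrum.

The result has definite limits. Our flows do not have the TG symmetries, so the theorem does not decide the fate of the particular runs of \cite{KBP}. They lie in another invariant class, that of fields independent of $z$, and we make no claim about their stability outside it. The forcing is designed for the purpose. Its weak, time-dependent part injects a vanishing power, but it maintains ${\bf z}^+$ against viscosity and so selects the law $\cE$. The field ${\bf z}^-$ is forced at $k=1$ only; it acquires this law through the nonlinear term and carries the whole flux.

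The transfer is also nonlocal in scale. It passes through a spectral peak located beyond the power-law range, which holds a fraction $O(A^2)$ of the energy. For one fixed forcing the power-law range is finite, although as wide as one wishes, and the Reynolds numbers required by the proof are far beyond numerical reach.

A universal law may thus still hold for generic forcing functions, or for states that are stable to three-dimensional perturbations. Any derivation of it will need a hypothesis that excludes the present flows, such as genericity, stability or the locality of the transfer. Whether several indices can coexist under such a hypothesis remains open.

\end{document}
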